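\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}

\newcommand{\lin}[1]{\overleftrightarrow{#1}}
\newcommand{\Kc}{\overline{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{The Pentagram Map and Order Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Glick expressed the iterates of the pentagram map through generating functions for the order ideals of certain posets. We give a short, self-contained proof of his formula. The posets are realized as sets of monomials in four variables, after which the inductive step reduces to inclusion--exclusion for two sets.
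\end{abstract}

\maketitle

\section{Introduction and main formula}

The pentagram map of R. Schwartz \cite{S1} sends a polygon to the polygon formed by the intersections of its consecutive short diagonals. M. Glick \cite{G} attached to each polygon a sequence of cross ratios, its $y$-parameters, and found a closed formula for their values after any number of steps. The formula involves the order ideals of posets $P_k$ due to N. Elkies, G. Kuperberg, M. Larsen, and J. Propp \cite{EKLP}. The purpose of this paper is to prove it directly from the definitions.

Glick's proof starts from Schwartz's coordinate formulas \cite{S2}. A theorem of S. Fomin and A. Zelevinsky \cite{FZ} reduces the problem to a bilinear recurrence, and a monomial substitution turns this into the octahedron recurrence. The latter is solved in terms of alternating sign matrices by a theorem of D. Robbins and H. Rumsey \cite{RR}. Finally, the matrices and their weights are converted to order ideals by a bijection from \cite{EKLP}. One can use perfect matchings in place of matrices, following E. Kuo \cite{K}, D. Speyer \cite{Sp}, or P. Vichitkunakorn \cite{V} (see also \cite{MMSV}), but height functions are then still needed to reach the order ideals. Glick and J. Weyman \cite{GW} obtain order ideal formulas for the related Gale--Robinson quivers by a different route, which rests on the theory of quivers with potential \cite{DWZ}.

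The proof below quotes no outside result, and its only combinatorial objects are the order ideals in the statement. We write $T^{k+1}(A)=T^k(T(A))$, where $T$ is the pentagram map, and compare the ideals of $P_{k+1}$ weighted by $A$ with the ideals of $P_k$ weighted by $T(A)$. Each poset has two layers, and they have one layer in common. The idea of holding this layer fixed comes from the first proof of the Aztec diamond theorem in \cite[Section~3]{EKLP}. Our contribution is the way the comparison is made. Once the layers are written as sets of monomials, one side involves two unions and the other the two corresponding intersections. Inclusion--exclusion then gives the answer, weights included, with no table of local configurations and no separate treatment of the boundary.

The rest of this section states the formula. Section~2 computes one step of the pentagram map, and Section~3 rewrites the posets using monomials. The comparison of order ideals is made in Section~4, and Section~5 completes the induction.

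A \emph{twisted $n$-gon} is a sequence $A=(A_i)$ of points of the real projective plane, indexed by $\mathbb{Z}$ or by $\frac12+\mathbb{Z}$, such that $A_{i+n}=\phi(A_i)$ for a fixed projective transformation $\phi$. Its image $T(A)$ under the \emph{pentagram map} is indexed by the other of these two sets and has vertices
\[
T(A)_i=\lin{A_{i-\frac32}A_{i+\frac12}}\cap\lin{A_{i-\frac12}A_{i+\frac32}}.
\]
Call $A$ \emph{nondegenerate} if, among any four consecutive vertices, no three are collinear. Our convention for the cross ratio is
\[
\chi(z_1,z_2,z_3,z_4)=\frac{(z_1-z_2)(z_3-z_4)}{(z_1-z_3)(z_2-z_4)}.
\]

\begin{defin}[\cite{G}]
The \emph{$y$-parameters} of $A$ are given, for each index $i$ of $A$, by
\begin{align*}
y_{2i}(A)&=-\chi(\lin{A_iA_{i-2}},\lin{A_iA_{i-1}},\lin{A_iA_{i+1}},\lin{A_iA_{i+2}})^{-1},\\
y_{2i+1}(A)&=-\chi(\lin{A_{i-2}A_{i-1}}\cap\Lambda,\,A_i,\,A_{i+1},\,\lin{A_{i+2}A_{i+3}}\cap\Lambda),
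\end{align*}
where $\Lambda=\lin{A_iA_{i+1}}$. We refer to the integers $2i$ as the \emph{vertex labels} of $A$ and to the integers $2i+1$ as its \emph{edge labels}. The map $T$ exchanges the two kinds of label.
\end{defin}

Let $Q_k$ consist of those $(r,s,t)\in\mathbb{Z}^3$ for which
\[
k-2+t-2|s| \qquad\text{and}\qquad k-2-t-2|r|
\]
are nonnegative multiples of $4$. The poset $P_k$ is the set $Q_{k+1}\cup Q_k$, in which $(r',s',t')$ covers $(r,s,t)$ when $t'=t+1$ and $|r'-r|+|s'-s|=1$. Write $J(P_k)$ for its set of order ideals (downward closed subsets), and put
\begin{equation}\label{F}
F_{j,k}=\sum_{I\in J(P_k)}\ \prod_{(r,s,t)\in I}y_{3r+s+j}.
\end{equation}
For $k\le0$ the poset is empty and $F_{j,k}=1$.

\begin{thm}[Glick {\cite[Theorem~1.2]{G}}]\label{thmMain}
Let $k\ge1$, let $A$ be a twisted $n$-gon indexed by $\mathbb{Z}$, and set $y_j=y_j(A)$. Then, whenever both sides are defined,
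\begin{equation}\label{main}
y_j(T^k(A))=\begin{cases}
\left(\displaystyle\prod_{i=-k}^{k}y_{j+3i}\right)\dfrac{F_{j-1,k}F_{j+1,k}}{F_{j-3,k}F_{j+3,k}}, & j+k\text{ even},\\[3ex]
\left(\displaystyle\prod_{i=-k+1}^{k-1}y_{j+3i}\right)^{-1}\dfrac{F_{j-3,k-1}F_{j+3,k-1}}{F_{j-1,k-1}F_{j+1,k-1}}, & j+k\text{ odd}.
\end{cases}
\end{equation}
\end{thm}

The proof will also show that both sides are defined as soon as $A,T(A),\ldots,T^k(A)$ are nondegenerate.

\begin{ex}
The poset $P_1$ is a single point, so $F_{j,1}=1+y_j$. For odd $j$, the case $k=1$ of the theorem reads
\[
y_j(T(A))=y_{j-3}y_jy_{j+3}\frac{(1+y_{j-1})(1+y_{j+1})}{(1+y_{j-3})(1+y_{j+3})}.
\]
Now sort the ideals of $P_2$ (see Figure~\ref{figP}) according to whether they contain the middle element. This gives
\begin{align*}
F_{j,2}&=(1+y_{j-3})(1+y_{j+3})+y_{j-3}y_jy_{j+3}(1+y_{j-1})(1+y_{j+1})\\
&=(1+y_{j-3})(1+y_{j+3})\bigl(1+y_j(T(A))\bigr).
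\end{align*}
Up to a simple factor, then, $F_{j,2}$ evaluated at $A$ is $F_{j,1}$ evaluated at $T(A)$. Proposition~\ref{propF} extends this observation to all $k$.
\end{ex}

\section{The transition equations}

In this section we rederive Glick's equations for one step of $T$. We use linear relations among lifts of the vertices, a device of V. Ovsienko, R. Schwartz, and S. Tabachnikov \cite{OST}.

Let $A$ be nondegenerate. For each vertex label $j$, lift $A_{j/2}$ to a vector $V_j\in\mathbb{R}^3$. No periodicity is imposed on the lifts. For each edge label $j$ there is a relation
\begin{equation}\label{rel}
\alpha_jV_{j-3}+\beta_jV_{j-1}+\gamma_jV_{j+1}+\delta_jV_{j+3}=0
\end{equation}
with four nonzero coefficients.

\begin{lem}\label{lemy}
For any such lifts and relations,
\[
y_j(A)=\begin{cases}
-\dfrac{\beta_{j-1}\gamma_{j+1}}{\delta_{j-1}\alpha_{j+1}}, & j\text{ a vertex label},\\[2.5ex]
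-\dfrac{\delta_{j-2}\alpha_{j+2}}{\gamma_{j-2}\beta_{j+2}}, & j\text{ an edge label}.
\end{cases}
\]
\end{lem}

\begin{proof}
In homogeneous coordinates, the differences defining $\chi$ become $2\times2$ determinants. Hence, for independent vectors $u$ and $v$,
\[
\chi(\kappa u+\lambda v,\ u,\ v,\ \mu u+\nu v)=\frac{\lambda\mu}{\kappa\nu}.
\]
For a vertex label $j$, work modulo $V_j$ and take $u=V_{j-2}$, $v=V_{j+2}$. By \eqref{rel}, the first and last of the four lines are represented by $\beta_{j-1}u+\delta_{j-1}v$ and $\alpha_{j+1}u+\gamma_{j+1}v$. For an edge label $j$, take $u=V_{j-1}$, $v=V_{j+1}$. By \eqref{rel}, the first and last of the four points are represented by $\gamma_{j-2}u+\delta_{j-2}v$ and $\alpha_{j+2}u+\beta_{j+2}v$.
\end{proof}

\begin{defin}
Let $y=(y_j)_{j\in\mathbb{Z}}$ be a sequence of nonzero numbers, and fix a parity class of integers on which $y_j\ne-1$. For $j$ in this class set
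\[
p_j=\frac{y_j}{1+y_j},\qquad q_j=\frac{1}{1+y_j}.
\]
The \emph{mutation} of $y$ at this class is the sequence $y'$ given by
\begin{equation}\label{mut}
y'_j=\begin{cases}
y_j^{-1}, & j\text{ in the class},\\[1ex]
y_j\dfrac{p_{j-3}p_{j+3}}{q_{j-1}q_{j+1}}, & \text{otherwise}.
\end{cases}
\end{equation}
\end{defin}

\begin{prop}\label{propT}
If $A$ and $T(A)$ are nondegenerate, then the mutation of $y(A)$ at the vertex labels of $A$ is defined and equals $y(T(A))$.
\end{prop}

\begin{proof}
Fix three consecutive lifts and rescale the others one at a time, moving outward in both directions, so that $\alpha_j=\delta_j=1$ in every relation. Then $y_j=-\beta_{j-1}\gamma_{j+1}$ at vertex labels and $y_j=-1/(\gamma_{j-2}\beta_{j+2})$ at edge labels. For an edge label $j$, the vector
\[
W_j=V_{j-3}+\gamma_jV_{j+1}=-\beta_jV_{j-1}-V_{j+3}
\]
is a lift of $T(A)_{j/2}$. For a vertex label $j$, the vectors
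\[
W_{j-1}=-\beta_{j-1}V_{j-2}-V_{j+2},\qquad W_{j+1}=V_{j-2}+\gamma_{j+1}V_{j+2}
\]
are independent because $T(A)$ is nondegenerate. So the determinant $1+y_j$ of this system is nonzero, and solving it yields
\[
V_{j+2}=-q_j(W_{j-1}+\beta_{j-1}W_{j+1}),\qquad V_{j-2}=q_j(\gamma_{j+1}W_{j-1}+W_{j+1}).
\]
Each $V_j$ now has two expressions. Equating them gives relations \eqref{rel} for $T(A)$, namely
\[
q_{j-2}W_{j-3}+q_{j-2}\beta_{j-3}W_{j-1}+q_{j+2}\gamma_{j+3}W_{j+1}+q_{j+2}W_{j+3}=0.
\]
Apply Lemma~\ref{lemy} to these. At a vertex label $j$ of $A$ we get $y_j(T(A))=-1/(\gamma_{j+1}\beta_{j-1})=y_j^{-1}$. At an edge label $j$ of $A$ we get
\[
y_j(T(A))=-\beta_{j-4}\gamma_{j+4}\frac{q_{j-3}q_{j+3}}{q_{j-1}q_{j+1}}
=y_{j-3}y_jy_{j+3}\frac{q_{j-3}q_{j+3}}{q_{j-1}q_{j+1}}.
\]
This agrees with \eqref{mut} since $y_iq_i=p_i$.
\end{proof}

\section{The posets as sets of monomials}

Let $L_k$ be the set of monomials of degree $k$ in commuting variables $a,b,c,d$, with $L_k=\emptyset$ for $k<0$. Define
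\[
\ell(a^{e_1}b^{e_2}c^{e_3}d^{e_4})=e_1-e_2+3e_3-3e_4.
\]
Then $\ell(m)$ has the parity of the degree of $m$, and
\begin{equation}\label{shift}
\ell(abm)=\ell(cdm)=\ell(m).
\end{equation}

\begin{lem}\label{lemP}
The poset $P_k$ can be identified with $L_{k-1}\cup L_{k-2}$ so that $3r+s$ becomes $\ell$ and the cover relations are
\[
cm,\,dm\ <\ m\ <\ am,\,bm\qquad(m\in L_{k-2}).
\]
\end{lem}

\begin{proof}
A triple $(r,s,t)\in\mathbb{Z}^3$ lies in $Q_k$ exactly when the four numbers
\[
e_1,e_2=\frac{k-2+t\pm2s}{4},\qquad e_3,e_4=\frac{k-2-t\pm2r}{4}
\]
are nonnegative integers. Their sum is $k-2$. Using them as exponents gives a bijection $Q_k\to L_{k-2}$, with inverse
\[
(r,s,t)=(e_3-e_4,\ e_1-e_2,\ e_1+e_2-e_3-e_4).
\]
In particular $3r+s=\ell$.

On $Q_k$ we have $t+2s\equiv2-k\pmod 4$. A cover changes the parity of $t$, so it joins an element of $Q_k$ to an element of $Q_{k+1}$, and the step from the former to the latter changes $t+2s$ by $-1$ modulo $4$. Of the eight steps $(0,\pm1,\pm1)$ and $(\pm1,0,\pm1)$, this leaves $(0,1,1)$, $(0,-1,1)$, $(1,0,-1)$, and $(-1,0,-1)$. These are multiplication by $a$, $b$, $c$, and $d$ respectively.
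\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[xscale=.75,yscale=.9]
\foreach \n/\x/\y/\t in {o/-7/0/1, A/-8/1/a, B/-6/1/b, C/-8/-1/c, D/-6/-1/d,
 aa/-2/2/a^2, ab/0/2/ab, bb/2/2/b^2, a/-1/1/a, b/1/1/b,
 ac/-3/0/ac, bc/-1/0/bc, ad/1/0/ad, bd/3/0/bd,
 c/-1/-1/c, d/1/-1/d, cc/-2/-2/c^2, cd/0/-2/cd, dd/2/-2/d^2}
 \node[inner sep=2pt] (\n) at (\x,\y) {$\t$};
\foreach \u/\v in {o/A,o/B,o/C,o/D,a/aa,a/ab,a/ac,a/ad,b/ab,b/bb,b/bc,b/bd,
 c/ac,c/bc,c/cc,c/cd,d/ad,d/bd,d/cd,d/dd}
 \draw (\u)--(\v);
\end{tikzpicture}
\caption{The posets $P_2=L_1\cup L_0$ and $P_3=L_2\cup L_1$}
\label{figP}
\end{figure}

\section{Transformation of the $F$-polynomials}

The following identity is the main step. Put
\[
C_{j,k}=\prod_{i=0}^{k}(1+y_{j-3k+6i}).
\]

\begin{prop}\label{propF}
Let $k\ge0$, and let $y'$ be the mutation of $y$ at the parity class of $j+k$. Then
\[
F_{j,k+1}(y)=C_{j,k}\,F_{j,k}(y').
\]
\end{prop}

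\begin{proof}
For a sequence $z$ and a finite set $S$ of monomials, write $z(S)=\prod_{m\in S}z_{j+\ell(m)}$. Inclusion--exclusion takes the form
\begin{equation}\label{ie}
z(S_1\cup S_2)\,z(S_1\cap S_2)=z(S_1)\,z(S_2).
\end{equation}

The posets $P_{k+1}$ and $P_k$ share the layer $L_{k-1}$. Fix a subset $K\subseteq L_{k-1}$, let $\Kc=L_{k-1}\setminus K$, and consider the sums
\[
U=\sum_{\substack{S\subseteq L_k\\ K\cup S\in J(P_{k+1})}}y(S),\qquad
D=\sum_{\substack{S\subseteq L_{k-2}\\ K\cup S\in J(P_k)}}y(S)^{-1}.
\]
By \eqref{mut}, we have $y'(S)=y(S)^{-1}$ for $S\subseteq L_{k-2}$, while
\[
y'(K)=y(K)\,\frac{p(cK)\,p(dK)}{q(aK)\,q(bK)}.
\]
The ideals meeting $L_{k-1}$ in $K$ contribute $y(K)U$ to $F_{j,k+1}(y)$ and $y'(K)D$ to $F_{j,k}(y')$. It is therefore enough to show that
\begin{equation}\label{goal}
U=C_{j,k}\,\frac{p(cK)\,p(dK)}{q(aK)\,q(bK)}\,D.
\end{equation}

Define
\[
X=\{m\in L_{k-2}: cm,dm\in K\},\qquad Z=\{m\in L_{k-2}: am,bm\in\Kc\}.
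\]
A monomial divisible by two different variables is divisible by their product, so
\begin{equation}\label{cap}
cK\cap dK=cdX,\qquad a\Kc\cap b\Kc=abZ.
\end{equation}
Lemma~\ref{lemP} says which sets $S$ occur in the two sums:
\begin{itemize}
\item in $U$, those that contain $cK\cup dK$ and avoid $a\Kc\cup b\Kc$;
\item in $D$, those with $S\subseteq X$ and $L_{k-2}\setminus S\subseteq Z$.
\end{itemize}
The first sum is empty exactly when $hK$ meets $g\Kc$ for some $g\in\{a,b\}$ and $h\in\{c,d\}$. The common elements of these two sets are the monomials $ghm$ with $gm\in K$ and $hm\in\Kc$. So the first sum is empty exactly when some $m\in L_{k-2}$ lies in neither $Z$ nor $X$, that is, exactly when the second sum is empty. In that case \eqref{goal} reads $0=0$.

Otherwise each monomial is either forced into $S$, forced out of $S$, or free, and both sums factor. In $U$ the three kinds contribute $y=p/q$, $1$, and $1+y=1/q$ (subscripts omitted). In $D$ the three kinds make up $X\setminus Z$, $Z\setminus X$, and $X\cap Z$, and they contribute $y^{-1}=q/p$, $1$, and $1+y^{-1}=1/p$. Hence
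\[
U=\frac{p(cK\cup dK)\,q(a\Kc\cup b\Kc)}{q(L_k)}
\]
and, using \eqref{cap} and \eqref{shift},
\[
D=\frac{q(L_{k-2})}{p(X)\,q(Z)}=\frac{q(L_{k-2})}{p(cK\cap dK)\,q(a\Kc\cap b\Kc)}.
\]
Divide and apply \eqref{ie}:
\begin{align*}
\frac{U}{D}&=\frac{p(cK)\,p(dK)\,q(a\Kc)\,q(b\Kc)}{q(L_k)\,q(L_{k-2})}\\
&=\frac{q(aL_{k-1})\,q(bL_{k-1})}{q(L_k)\,q(L_{k-2})}\cdot\frac{p(cK)\,p(dK)}{q(aK)\,q(bK)}.
\end{align*}
The first factor does not depend on $K$, so it is the value of $U/D$ at $K=\emptyset$. There $D=1$, and $U$ runs over all subsets of $\{c^id^{k-i}:0\le i\le k\}$, so $U=C_{j,k}$. This proves \eqref{goal}.
\end{proof}

\begin{rem}
The constant sequence $y_j=1$ is fixed by mutation, so the proposition gives $|J(P_{k+1})|=2^{k+1}|J(P_k)|$. This is the recursion for domino tilings of the Aztec diamond. Its proof in \cite[Section~3]{EKLP}, and the simplified proof of M. Fendler and D. Grieser \cite{FG}, examine six local configurations and then compare the numbers of two of them. Equations \eqref{ie} and \eqref{cap} take the place of both steps.
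\end{rem}

\begin{rem}
Identities of this kind are known in other languages. For matchings they come from weighted domino shuffling \cite{P}, which B. Young \cite{Y} applied to pyramid partitions. For cluster algebras they describe how $F$-polynomials change with the initial seed \cite{FZ,DWZ}; see also R. Eager and S. Franco \cite{EF}. The use of four coordinates has precedents as well. A. Lascoux and M.-P. Sch\"utzenberger \cite{LS} encode the poset underlying alternating sign matrices by quadruples, and the posets of \cite{GW} lie in $\mathbb{Z}^4$.
\end{rem}

\section{The formula for the iterates}

As in \cite{Sp}, the induction advances the initial data by one step. Define
\[
M_{j,k}=\prod_{i=-k}^{k}y_{j+3i},\qquad
Y_{j,k}=M_{j,k}\frac{F_{j-1,k}F_{j+1,k}}{F_{j-3,k}F_{j+3,k}}.
\]

\begin{lem}\label{lemY}
Let $k\ge0$, and let $y'$ be the mutation of $y$ at the parity class of $j+k+1$. If $Y_{j,k}(y')$ is defined, then so is $Y_{j,k+1}(y)$, and the two are equal.
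\end{lem}

\begin{proof}
The factors of $M_{j,k}(y')$ with subscripts $i=j-3k,\,j-3k+6,\ldots,j+3k$ are
\[
y'_i=y_{i-3}y_iy_{i+3}\frac{(1+y_{i-1})(1+y_{i+1})}{(1+y_{i-3})(1+y_{i+3})}.
\]
Two consecutive ones, $y'_i$ and $y'_{i+6}$, each contain $y_{i+3}$, and the factor $y'_{i+3}=y_{i+3}^{-1}$ between them cancels one copy. Thus
\[
M_{j,k}(y')=M_{j,k+1}(y)\,\frac{C_{j-1,k}C_{j+1,k}}{C_{j-3,k}C_{j+3,k}}.
\]
For $i=j\pm1$ and $i=j\pm3$ we have $C_{i,k}\ne0$, and Proposition~\ref{propF} gives $C_{i,k}F_{i,k}(y')=F_{i,k+1}(y)$. Substituting into $Y_{j,k}(y')$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Assume first that $A,T(A),\ldots,T^k(A)$ are nondegenerate. We claim that, for either indexing of $A$ and all $k\ge0$,
\begin{equation}\label{claim}
y_j(T^k(A))=Y_{j,k}(y(A))\quad\text{if $j+k$ is a vertex label of $A$}.
\end{equation}
This is clear for $k=0$. Suppose it holds for $k$, and let $j+k+1$ be a vertex label of $A$. Then $j+k$ is a vertex label of $T(A)$, so
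\[
y_j(T^{k+1}(A))=Y_{j,k}\bigl(y(T(A))\bigr)=Y_{j,k+1}(y(A))
\]
by the induction hypothesis, Proposition~\ref{propT}, and Lemma~\ref{lemY}.

When $A$ is indexed by $\mathbb{Z}$, equation \eqref{claim} is the first case of \eqref{main}. If instead $j+k$ is odd, then $j$ is a vertex label of $T^{k-1}(A)$, and
\[
y_j(T^k(A))=y_j(T^{k-1}(A))^{-1}=Y_{j,k-1}(y(A))^{-1}.
\]
This is the second case.

It remains to remove the nondegeneracy assumption. Twisted $n$-gons are parametrized by the irreducible variety of tuples $(A_1,\ldots,A_n,\phi)$, on which the assumption is a Zariski open condition. It is satisfied by $A_i=(i,i^2)$. Indeed, this is a twisted $n$-gon for every $n$, and its iterates $T^k(A)_i=(i,i^2+\frac{3k}{4})$ lie on parabolas. Therefore \eqref{main} is an identity of rational functions, and it holds wherever both sides are defined.
\end{proof}

In \cite{G}, the $F$-polynomials of the relevant cluster algebra are specified by a bilinear recurrence with $F_{j,-1}=F_{j,0}=1$. We did not need this recurrence, but the same induction yields it. This recovers the identification of those polynomials with the sums \eqref{F}.

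\begin{cor}[Glick]
For all $j$ and all $k\ge0$,
\[
F_{j,k+1}F_{j,k-1}=F_{j-3,k}F_{j+3,k}+M_{j,k}F_{j-1,k}F_{j+1,k}.
\]
\end{cor}

\begin{proof}
Both sides are polynomials, so we may take $y$ positive, a property that mutation preserves. Let $R_{j,k}=F_{j,k+1}F_{j,k-1}/(F_{j-3,k}F_{j+3,k})$. We must show that $R_{j,k}=1+Y_{j,k}$, which is clear for $k=0$. Comparing factors shows that $C_{j,k+1}C_{j,k-1}=C_{j-3,k}C_{j+3,k}$, where $C_{j,-1}=1$. Hence Proposition~\ref{propF}, which holds trivially for $k=-1$ as well, gives $R_{j,k+1}(y)=R_{j,k}(y')$ with $y'$ as in Lemma~\ref{lemY}. By that lemma, $1+Y_{j,k}$ satisfies the same recursion.
\end{proof}

\end{document}
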